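\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ep{\varepsilon}
\newcommand\T{\mathbb{T}^d}
\newcommand\LL{\mathcal{L}}
\newcommand\A{\mathcal{A}}
\newcommand\E{\mathbb{E}}
\newcommand\kk{\mathbf{k}}
\newcommand\un{\mathbf{1}}
\newcommand\smr{S_\mu(\rho,\delta,\alpha,\varepsilon)}

\begin{document}

\title[Heterogeneous ubiquity beyond $\rho=1$]{Heterogeneous ubiquity with a dilation parameter larger than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{x_n\}$ be a sequence in $[0,1]^d$, $\{\lambda_n\}$ a sequence of radii tending to 0, and $\mu$ a Borel measure. For $\rho\le 1$, Barral and Seuret computed the Hausdorff dimension of the limsup of those balls $B(x_n,\lambda_n^\delta)$ for which $\mu(B(x_n,\lambda_n^\rho))\approx\lambda_n^{\rho\alpha}$.

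We extend their formula to $\rho>1$. For almost every affine image of a weakly redundant system covering almost every point infinitely often, it holds in the whole range of $\rho$. For a given system with Fourier decay of exponent $\sigma$, a multinomial measure, and a level set of small codimension $\Delta$, it holds for fixed $\delta>1$ up to
\[\rho=(2+o(1))\,\frac{\sigma}{\Delta\log(1/\Delta)}\qquad(\Delta\to0).\]
This threshold is optimal in that class of systems, including the constant 2.

The result applies to the rational points of $\mathbb{R}^d$. It gives the dimension of the set of well approximable points with prescribed digit frequencies close to the uniform ones, for a range of exponents that is within a logarithmic factor of the largest possible.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Jarn\'{\i}k and Besicovitch on well approximable numbers is the model for the following result. Call \emph{system} a sequence $\{(x_n,\lambda_n)\}_n$ of points of $[0,1]^d$ and of radii tending to 0. If $\limsup B(x_n,\lambda_n)$ has full Lebesgue measure, then for $\delta\ge1$ the set
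\[S(\delta)=\limsup_{n\to\infty}B(x_n,\lambda_n^\delta)\]
has Hausdorff dimension at least $d/\delta$ (see \cite{BV}).

Barral and Seuret \cite{BS} keep only the points $x_n$ at which a measure $\mu$ has a prescribed scaling. Given $\rho,\alpha>0$ and a positive sequence $\ep=(\ep_n)$ tending to 0, say that $n$ is \emph{selected} when
\[\lambda_n^{\rho(\alpha+\ep_n)}\le\mu\big(B(x_n,\lambda_n^\rho)\big)\le\lambda_n^{\rho(\alpha-\ep_n)},\]
and put
\[\smr=\bigcap_{N\ge1}\ \bigcup_{n\ge N,\ n\text{ selected}}B(x_n,\lambda_n^\delta).\]
Their main theorem \cite[Theorem 2.7]{BS} concerns $\rho\in(0,1]$. It assumes that $\mu$ has exponent $\alpha$ almost everywhere for a suitably self-similar measure of dimension $\beta$, and that the system is well distributed for that measure. It gives
\begin{equation}\label{D}
\dim\smr\ge D(\beta,\rho,\delta):=\min\Big(\frac{d(1-\rho)+\rho\beta}{\delta},\beta\Big).
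\end{equation}
Equality holds for weakly redundant systems when $\beta$ is the value $\tau_\mu^*(\alpha)$ of the Legendre spectrum. Large intersection properties were added in \cite{BS2,Dur}. Daviaud \cite{Dav} later obtained a ubiquity theorem for general measures in terms of an essential Hausdorff content, and treated self-similar measures with overlaps.

To our knowledge, the dimension has not been determined for $\rho>1$, where the problem changes in nature. Take $d=1$, the system $\{(k/q,q^{-2})\}$, and a multinomial measure in base $c$. The selection then bears on the first $2\rho\log_cq$ digits of $k/q$. The first $2\log_cq$ digits are essentially free, because the fractions of a given height are spread like a grid. The later digits are determined by the first ones, and covering properties of the system say nothing about them.

We show that (\ref{D}) nevertheless persists for arbitrarily large values of $\rho$. Here are two consequences of our results. The \emph{rational system} consists of the couples $(\kk/q,q^{-1-1/d})$ with $\kk\in\{0,\dots,q-1\}^d$ and $\gcd(k_1,\dots,k_d,q)=1$.

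\begin{theorem}\label{rat}
For every $\eta\in(0,1)$ there are $\Delta_0,K>0$, depending only on $c,d,\eta$, with the following property. Let $\mu$ be a multinomial measure in base $c$, and suppose that $\Delta=d-\tau_\mu^*(\alpha)\in(0,\Delta_0)$. If
\[1\le\rho\le\frac{d}{d+1}\cdot\frac{2(1-\eta)}{\Delta\log(1/\Delta)}\quad\text{and}\quad\delta\ge1+K(\rho-1)\Delta,\]
then, for the rational system and $\ep$ tending to 0 slowly enough,
\[\dim\smr=\frac{d(1-\rho)+\rho\tau_\mu^*(\alpha)}{\delta}.\]
This equality is false when $\rho>\frac d{d+1}\cdot\frac{1+\Delta}{\Delta}$.
\end{theorem}

The value $\rho=\delta$ is now available, so that the condition on the digits can be imposed on the approximated point itself. Let $E_p$ be the set of points whose digits in base $c$ have frequencies $p=(p_a)$. By the theorem of Besicovitch and Eggleston, its dimension is $h(p)=-\sum_ap_a\log_cp_a$. Let $W(\omega)$ be the set of $x$ such that $\|x-\kk/q\|<q^{-\omega}$ for infinitely many points of the rational system.

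\begin{theorem}\label{JBE}
With $\eta$ and $\Delta_0$ as above, suppose that $\Delta=d-h(p)\in(0,\Delta_0)$. Then
\[\dim\big(E_p\cap W(\omega)\big)=h(p)+\frac{d+1}{\omega}-d\qquad\text{for}\quad1+\frac1d\le\omega\le\frac{2(1-\eta)}{\Delta\log(1/\Delta)}.\]
This equality is false when $\omega>(1+\Delta)/\Delta$.
\end{theorem}

This is the analogue for digit frequencies of the first branch of the formula conjectured by Bugeaud and Durand \cite{BD} for the middle-third Cantor set. For sufficiently thick missing-digit or self-similar sets, that formula is known on an interval starting at the Dirichlet exponent; see Yu \cite{Yu}, Chow, Varj\'u and Yu \cite{CVY}, and He and Liao \cite{HL,HL2}. Those works rest on Fourier $\ell^1$ bounds or on effective equidistribution in spaces of lattices.

Our main result, Theorem \ref{main}, proves the formula for all weakly redundant systems with polynomial Fourier decay. Theorem \ref{sharp} shows that its range of $\rho$ is asymptotically optimal: the logarithm and the constant 2 cannot be improved. Theorem \ref{generic} covers every $\rho$ and $\delta$, and general measures, for almost every affine image of a system. For the rational system itself, we do not know whether the formula holds between the two thresholds of Theorem \ref{rat}. By Theorem \ref{sharp}, this cannot be decided from Fourier decay alone.

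The proof of Theorem \ref{main} replaces the exponential change of measure of large deviation theory by a polynomial of nearly minimal degree. This is in the spirit of the Chebyshev--Markov--Stieltjes inequalities, and of the comparison between small bias and bounded independence on the Boolean cube \cite{OZ,DILV1}. The proof of Theorem \ref{sharp} follows the scheme of Derksen, Ivanov, Lee and Viola \cite{DILV2}, who add noise to a nearly balanced distribution with bounded independence from \cite{BHLV}. Here we need the exact constant, and characters of the torus in place of parities.

Section \ref{sdef} contains the definitions and the general statements. The large deviation estimate is proved in Section \ref{sld}, and the three theorems in Sections \ref{smain}, \ref{ssharp} and \ref{sgen}. Section \ref{sex} deals with the rational system and deduces Theorems \ref{rat} and \ref{JBE}.

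\section{Definitions and statement of results}\label{sdef}

We work on the torus $\T$, identified with $[0,1)^d$; this does not modify $\smr$ inside $(0,1)^d$. Distances are measured in the supremum norm, balls are open, and $\LL$ is the Lebesgue measure. We write $e(t)=e^{2i\pi t}$ and $\widehat\nu(\xi)=\int e(\xi\cdot x)\,d\nu(x)$ for $\xi\in\mathbb{Z}^d$. The letter $C$ denotes constants that may change from line to line. A statement holds for $\ep$ \emph{slow enough} if it holds for every sequence tending to 0 which dominates a certain sequence tending to 0.

Fix an integer $c\ge2$. Let $\A=\{0,\dots,c-1\}^d$ and $b=c^d$. A point $x$ has digits $a_1(x),a_2(x),\ldots\in\A$. A \emph{box} is a half-open $c$-adic cube, $|I|$ is the side of the box $I$, and $I_N(x)$ is the box of generation $N$ containing $x$. Let $w_N(x)$ be the vector of frequencies of the letters among the first $N$ digits of $x$, so that $E_p=\{x:w_N(x)\to p\}$.

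For a probability vector $w$ on $\A$, put $\Phi(w)=\sum_aw_a\log(bw_a)=(d-h(w))\log c$. Let $\bar w$ be the uniform vector, and $\|z\|_*^2=b\sum_az_a^2$. The formula of Taylor and the inequality of Pinsker give
\begin{equation}\label{taylor}
\Phi(w)=\tfrac12\|w-\bar w\|_*^2+O(\|w-\bar w\|_*^3),\qquad\Phi(w)\ge\tfrac1{2b}\|w-\bar w\|_*^2.
\end{equation}
The map $w_N$ takes at most $(N+1)^b$ values, and each value $w$ satisfies the classical bounds
\begin{equation}\label{types}
(N+1)^{-b}e^{-N\Phi(w)}\le\LL(w_N=w)\le e^{-N\Phi(w)}.
\end{equation}

For a finite measure $\mu$ with full support, let
\[\tau_\mu(q)=\liminf_{j\to\infty}-\frac1j\log_c\sum_{|I|=c^{-j}}\mu(I)^q,\qquad\tau_\mu^*(\alpha)=\inf_{q\in\mathbb R}\big(q\alpha-\tau_\mu(q)\big).\]
The \emph{multinomial measure} $\mu_\pi$ makes the digits independent with law $\pi$, where all $\pi_a$ are positive. If $\mu=\mu_\pi$ and $\log_c(b-1)<\tau_\mu^*(\alpha)<d$, then $\alpha=\tau_\mu'(q)$ for some $q\ne0$. The probability vector $p_a=c^{\tau_\mu(q)}\pi_a^q$ then satisfies
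\begin{equation}\label{tilt}
\alpha=-\sum_ap_a\log_c\pi_a,\quad\tau_\mu^*(\alpha)=q\alpha-\tau_\mu(q)=h(p),\quad\mu_p(I)=|I|^{-\tau_\mu(q)}\mu(I)^q.
\end{equation}

\subsection{Uniform systems}
Let $T_j=\{n:c^{-j-1}<\lambda_n\le c^{-j}\}$, and let $\nu_j$ be the average of the Dirac masses at the points $x_n$, $n\in T_j$. The system is \emph{weakly redundant} if each box of generation $j$ contains $x_n$ for at most $c^{o(j)}$ indices $n\in T_j$. This is equivalent to the definition in \cite{BS}.

\begin{definition}
Let $\sigma\in(0,d/2]$. The system is \emph{$\sigma$-uniform} if $\#T_j=c^{dj+o(j)}$ and, for every $A>0$,
\[\max_{0<\|\xi\|\le c^{Aj}}|\widehat\nu_j(\xi)|\le c^{-\sigma j+o(j)}.\]
\end{definition}

The value $\sigma=d/2$ corresponds to square root cancellation. For the rational system one can take $\sigma=d/(d+1)$ (Proposition \ref{ratunif}).

\subsection{The optimal range for uniform systems}
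In this subsection $\mu$ is a multinomial measure, $p$ is given by (\ref{tilt}), and
\[\Delta=d-\tau_\mu^*(\alpha),\qquad\rho^*=\frac{2\sigma}{\Delta\log(1/\Delta)}.\]
For $\rho,\delta\ge1$ one has $D(\tau_\mu^*(\alpha),\rho,\delta)=(d-\rho\Delta)/\delta$.

\begin{theorem}\label{main}
Let $\sigma\in(0,d/2]$, $\eta\in(0,1)$ and $K=8d/(\eta^2\sigma)$. There is $\Delta_0\in(0,1/K)$, depending only on $c,d,\sigma,\eta$, such that the following holds when $0<\Delta<\Delta_0$ and $1\le\rho\le(1-\eta)\rho^*$.
\begin{enumerate}
\item If the system is $\sigma$-uniform, then for every $\delta\ge1$ and every $\ep$,
\[\dim\smr\le(d-\rho\Delta)/\delta.\]
\item If the system contains a weakly redundant $\sigma$-uniform subsystem, then for $\ep$ slow enough and every $\delta\ge1+K(\rho-1)\Delta$,
\[\dim\smr\ge(d-\rho\Delta)/\delta.\]
\end{enumerate}
When $\delta=\rho$, both assertions also hold for the set $E_p\cap S(\delta)$.
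\end{theorem}

Since $\rho\Delta\le2\sigma/\log(1/\Delta)$, any fixed $\delta>1$ is allowed in (2) once $\Delta$ is small. The next theorem shows that neither the restriction on $\rho$ nor that on $\delta$ can be dropped.

\begin{theorem}\label{sharp}
Let $\sigma\in(0,d/2]$ and $\eta\in(0,1)$. There are $\Delta_0,K'>0$, depending only on $c,d,\sigma,\eta$, such that the following holds when $0<\Delta<\Delta_0$.
\begin{enumerate}
\item If $\rho\ge(1+\eta)\rho^*$, there is a weakly redundant $\sigma$-uniform system such that $\smr=\emptyset$ for all $\delta\ge1$ and all $\ep$.
\item If $\sigma<d/2$ and $\Delta^{-2/3}\le\rho\le\rho^*$, there is a weakly redundant $\sigma$-uniform system such that $\dim\smr<(d-\rho\Delta)/\delta$ for all $\delta\in[1,1+K'\rho\Delta]$ and all $\ep$.
\end{enumerate}
In both cases $\limsup B(x_n,\lambda_n/2)=\T$.
\end{theorem}

\subsection{The whole range for affine images}
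Let $E_\mu(\alpha)$ be the set of $x$ such that $\log\mu(B(x,r))/\log r\to\alpha$ as $r\to0$, and let $\mathcal H^s_\infty$ denote the Hausdorff content.

\begin{definition}
Let $0<\beta\le d$. A finite measure $\mu$ is \emph{$(\alpha,\beta)$-thick} if, for every $s\in(0,\beta)$, all small enough boxes $L$ satisfy $\mathcal H^s_\infty(E_\mu(\alpha)\cap L)\ge|L|^d$.
\end{definition}

\begin{theorem}\label{generic}
Let $\mu$ be $(\alpha,\beta)$-thick, let $\rho>0$, and let $\{(x_n,\lambda_n)\}$ be a system with $x_n\in[0,1)^d$ and $\LL(\limsup B(x_n,\lambda_n))=1$. For almost every $(A,y)\in GL_d(\mathbb R)\times\T$, the system $\{(Ax_n+y\bmod1,\lambda_n)\}$ has the following properties.
\begin{enumerate}
\item If $\rho(d-\beta)<d$, then $\dim\smr\ge D(\beta,\rho,\delta)$ for $\ep$ slow enough and every $\delta\ge1$.
\item If the initial system is weakly redundant and $\beta=\tau_\mu^*(\alpha)$, then equality holds in (1), and $\smr$ is empty when $\rho(d-\beta)>d$.
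\end{enumerate}
\end{theorem}

\begin{remark}
{\em 1.} A multinomial measure is $(\alpha,\tau_\mu^*(\alpha))$-thick for $\alpha=\tau_\mu'(q)$, since $E_\mu(\alpha)\cap L$ contains a copy of $E_p$ scaled by $|L|$.

{\em 2.} Thickness follows from the assumptions made on the measures in \cite{BS} for $\rho<1$. In the notation of that paper, conditions (3) and (4') provide a sub-box of $L$, of side $c^{-n_L}|L|$, which meets $E^L_{n_L}$ in a set of $m^L$-mass at least $|L|^{(d+1)\varphi(|L|)}/2$. As $m^L$ is carried by $E_\mu(\alpha)$, the mass distribution principle gives $\mathcal H^s_\infty(E_\mu(\alpha)\cap L)\ge|L|^{s+o(1)}$. Thus Theorem \ref{generic} applies to the Gibbs measures considered there. Thickness is a content condition of the kind used in \cite{Dav}.
\end{remark}

\section{Large deviations of the digits under a Fourier bound}\label{sld}

Fix a probability vector $p$. Say that $x$ is \emph{$(N,\zeta)$-typical} if
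\[\big|\#\{i\le M:a_i(x)=a\}-Mp_a\big|\le\zeta N\quad\text{for all }M\le N\text{ and }a\in\A.\]

\begin{proposition}\label{LD}
For $\eta\in(0,1)$ there is $\Delta_0=\Delta_0(c,d,\eta)>0$ with the following property. Let $\Delta=d-h(p)\in(0,\Delta_0)$. Consider a sequence of integers $N\to\infty$ and of probability measures $\nu$ on $\T$ such that
\begin{equation}\label{bias}
|\widehat\nu(\xi)|\le c^{-\frac{1+\eta}2N\Delta\log(1/\Delta)}\quad\text{for }0<\|\xi\|\le c^{8N}.
\end{equation}
Then, for every small enough $\zeta>0$,
\begin{align}
\nu\big\{x:\mu_p(I_N(x))\ge c^{-N(h(p)+\zeta)}\big\}&\le c^{-N(\Delta-\zeta)+o(N)},\label{LDup}\\
\nu\big\{x:x\text{ is $(N,\zeta)$-typical}\big\}&\ge c^{-N\Delta-o(N)}.\label{LDlow}
\end{align}
\end{proposition}

Two lemmas are needed. Let $\|F\|_A$ be the sum of the moduli of the Fourier coefficients of $F$; this norm is submultiplicative. Approximating a Lipschitz function $F$ by its Fej\'er means gives
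\begin{equation}\label{fejer}
\Big|\int F\,d\nu-\int F\,d\LL\Big|\le\|F\|_A\max_{0<\|\xi\|\le R}|\widehat\nu(\xi)|+C\,\mathrm{Lip}(F)R^{-1/2}.
\end{equation}
A \emph{trapezoid} with ramps $\ell$ is a function on $\mathbb R/\mathbb Z$ which equals 1 on an interval, decreases linearly to 0 over a length $\ell$ on each side, and vanishes elsewhere. Its Fourier coefficients are $O(\min(|\xi|^{-1},\ell^{-1}\xi^{-2}))$, so its norm $\|\cdot\|_A$ is $O(\log(2/\ell))$. This norm is $O(1)$ if the interval has length $O(\ell)$.

A \emph{pattern of order $t$} is a set obtained by prescribing at most $t$ of the first $N$ digits. Fourier $\ell^1$ bounds for such sets are classical (see for instance \cite{Bou}). The point of the next lemma is that the loss per digit is only a power of $\log(N/t)$.

\begin{lemma}\label{pattern}
There is $C=C(c,d)$ with the following property. Let $0<u<e^{-e}$, let $N$ be large, and put $t=uN$. If $|\widehat\nu(\xi)|\le\epsilon$ for $0<\|\xi\|\le c^{8N}$, then every pattern $P$ of order $t$ satisfies
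\[|\nu(P)-\LL(P)|\le(\log(1/u))^{Ct}(\epsilon+u^t).\]
\end{lemma}

\begin{proof}
The patterns with given positions $i_1<\dots<i_r$ partition $\T$ into at most $b^t$ sets. So it is enough to bound $\nu(P)-\LL(P)$ from above.

For $\iota=(k,m)$ with $k\le r$ and $m\le d$, let $y_\iota$ be the $m$-th coordinate of $c^{i_k-1}x$ modulo 1. Then $P$ is defined by conditions $y_\iota\in J_\iota$, where each $J_\iota$ is a $c$-adic interval of length $1/c$. Put $g_\iota=i_{k+1}-i_k$ if $k<r$, and $g_\iota=N$ if $k=r$. Thus $\sum g_\iota\le2dN$.

If $k<r$, the condition of index $(k+1,m)$ confines $y_\iota$ to a union of intervals, one in each $c$-adic interval of generation $g_\iota$, separated by gaps of length $(1-1/c)c^{-g_\iota}$. Let $f_\iota$ be equal to $\un_{J_\iota}$ on this union and linear on the gaps. It is a trapezoid. If $k=r$, let $f_\iota$ be the trapezoid equal to 1 on $J_\iota$ with ramps $c^{-N}$. In both cases $\|f_\iota\|_A\le Cg_\iota$, and $f_\iota=\un_{J_\iota}$ outside the $c^{-g_\iota}$-neighborhood of $\partial J_\iota$.

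Let $F=\prod f_\iota(y_\iota)$. By backward induction on $k$, $F=\un_P$ wherever the $d$ conditions with $k=r$ hold. Hence
\[F\ge\un_P\quad\text{and}\quad\int F\,d\LL\le\LL(P)+2dc^{-N}.\]

Let $G=\lceil2\log^2(1/u)\rceil$, and write $f_\iota=f^0_\iota+f^1_\iota$ as follows. If $g_\iota\le G$, then $f^1_\iota=0$. Otherwise $f^0_\iota$ is the trapezoid equal to 1 on $J_\iota$ with ramps $c^{-G}$. In that case $|f^1_\iota|\le\psi_\iota\le1$, where $\psi_\iota$ is a sum of two trapezoids, supported within $2c^{-G}$ of $\partial J_\iota$, with $\|\psi_\iota\|_A\le C$. Expand $F=\sum_BF_B$, where $B\subset\{\iota:g_\iota>G\}$ is the set of indices at which $f^1_\iota$ is chosen. There are at most $2^{dt}$ terms. For all the products below, the last term of (\ref{fejer}) with $R=c^{8N}$ is at most $c^{-N}\le u^t$.

Put $t'=t/\log(1/u)$. If $\#B\le t'$, the inequality of arithmetic and geometric means gives $\prod_{\iota\in B}g_\iota\le(2dN/t')^{t'}\le C^t$. Thus $\|F_B\|_A\le(CG)^{dt}$, and (\ref{fejer}) bounds $|\int F_B\,d(\nu-\LL)|$ as required.

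If $\#B>t'$, use $|F_B|\le\Psi:=\prod_{\iota\in B}\psi_\iota(y_\iota)$, where $\|\Psi\|_A\le C^t$. The condition $\psi_\iota(y_\iota)\ne0$ leaves at most 8 choices for a block of $G$ digits of one coordinate. These blocks are disjoint, because $g_\iota>G$. Therefore $\int\Psi\,d\LL\le8^{dt}c^{-Gt'}\le C^tu^t$, and by (\ref{fejer}) the integrals of $|F_B|$ for $\nu$ and for $\LL$ are at most $C^t(\epsilon+u^t)$. Summing over $B$ ends the proof.
\end{proof}

\begin{lemma}\label{hermite}
For every $k\ge1$ there is a positive even polynomial $R_k(y)=\sum_lr_ly^l$ of degree $2k$, non-decreasing on $\mathbb R_+$, such that
\[\Big(1-\frac{y^2}{4k+2}\Big)e^{y^2/2}\le R_k(y)\le e^{y^2/2}\qquad(y\in\mathbb R).\]
Moreover $\sum_l|r_l|Y^l\le(CY^2/k)^k$ for $Y\ge\sqrt k$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $H$ be the Hermite polynomial of degree $k$, which solves $H''-yH'+kH=0$. Its zeros are real and simple, so $P=H'^2-HH''$ is positive. The differential equation gives
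\[P'=yP-HH',\qquad P=(H'-yH/2)^2+(k-y^2/4)H^2.\]
Thus $R=P+H^2/2$ satisfies $R'=yP=y(R-H^2/2)$ and $4R\ge(4k+2-y^2)H^2$. It follows that $0\le R'/R\le y$ for $y\ge0$, and that
\[\frac{R'}R\ge y-\frac{2y}{4k+2-y^2}\quad\text{for }0\le y<\sqrt{4k+2}.\]
Integrating gives the first assertions for $R_k=R/R(0)$. Finally, a polynomial of degree $2k$ bounded by 1 on $[-1,1]$ has coefficients of total modulus at most $C^k$. Apply this to $e^{-k/2}R_k(\sqrt k\,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LD}]
Fix $\kappa<1$ with $\kappa^{-2}<1+\eta$. For small $\Delta$, the vector $p$ is close to $\bar w$ and different from it. Write $\log p_a=\mathrm{const}+vX_a$, with $v>0$, $\sum X_a=0$ and $\sum X_a^2=b$. Then $p=\bar w+vX/b+O(v^2)$. By (\ref{taylor}), uniformly in $p$,
\begin{equation}\label{v}
\Delta\log c=\Phi(p)\sim v^2/2\qquad(\Delta\to0).
\end{equation}
Define
\[J(w)=\frac{\big(v+\kappa X\cdot(w-p)\big)^2}{2\kappa},\qquad y=\sqrt{N/\kappa}\,\big(v+\kappa X\cdot(w_N-p)\big),\]
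so that $y^2/2=NJ(w_N)$. Our weight is
\[W=R_k(y),\qquad k=\big\lceil Nv^2/(4\kappa^2)\big\rceil.\]
The function $y$ is a linear combination of indicators of patterns of order 1, with coefficients of total modulus at most $C\sqrt N$. By Lemma \ref{hermite}, $W$ is a combination of indicators of patterns of order $2k$, with coefficients of total modulus at most $(CN/k)^k$.

\smallskip
{\bf First step: the weight under the Lebesgue measure.} On the convex set $U=\{w:\max_abw_a<1/\kappa\}$, the function $\Phi-J$ is strictly convex, since
\[\sum_az_a^2/w_a>\kappa b\sum_az_a^2\ge\kappa(X\cdot z)^2\qquad(z\neq0).\]
Its derivative along the simplex vanishes at $p\in U$. So $p$ is its unique minimum on $U$. Also $J(p)-\Phi(p)>0$ by (\ref{v}).

We have $W\le e^{NJ(w_N)}$ everywhere. When $w_N=p+O(1/N)$, we have $y^2\le4\kappa k+O(1)$, hence $W\ge\frac{1-\kappa}2e^{NJ(w_N)}$. Outside $U$, $\Phi$ is at least some $\Phi_0>0$ depending only on $\kappa$ and $b$, while $W\le(CN/k)^k\le e^{N\Phi_0/2}$ if $\Delta_0$ is small. With (\ref{types}), these facts show that
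\begin{equation}\label{mass}
\int W\,d\LL=e^{N(J(p)-\Phi(p))+o(N)}\ge1,
\end{equation}
and that $w_N\to p$ in probability under the normalized measure $W\LL$.

For $M\le N$ and $a\in\A$, let $V=N^{-1}(\#\{i\le M:a_i=a\}-Mp_a)$. Under $W\LL$ and given $w_N$, the first $N$ digits are in uniformly random order, so $V$ has mean $\frac MN(w_N-p)_a$ and variance $O(1/N)$. Hence $\int WV^2d\LL=o(\int Wd\LL)$, uniformly in $M$.

\smallskip
{\bf Second step: transfer to $\nu$.} Put $u=v^2/(2\kappa^3)$, so that $2k+2\le uN$ for large $N$. Let $\epsilon$ be the bound in (\ref{bias}). By Lemma \ref{pattern}, replacing $\LL$ by $\nu$ changes the integrals of $W$ and $WV^2$ by at most
\[4(CN/k)^k(\log(1/u))^{CuN}(\epsilon+u^{uN}).\]
Put $\Lambda=\frac12N\Delta\log(1/\Delta)$. By (\ref{v}), the factor in front of the last bracket is at most $c^{(\kappa^{-2}+o(1))\Lambda}$, and $u^{uN}=c^{-(2\kappa^{-3}+o(1))\Lambda}$. Here $o(1)$ is as small as we wish if $\Delta_0$ is small and $N$ is large. Since $\epsilon=c^{-(1+\eta)\Lambda}$, the change tends to 0. Consequently
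\begin{equation}\label{transfer}
\int W\,d\nu\sim\int W\,d\LL,\qquad\int WV^2\,d\nu=o\Big(\int W\,d\nu\Big).
\end{equation}

\smallskip
{\bf Last step.} The event in (\ref{LDup}) is $\{vX\cdot(w_N-p)\ge-\zeta\log c\}$. On it,
\[y\ge y_0:=\sqrt{N/\kappa}\,(v-\kappa\zeta v^{-1}\log c),\]
and $y_0>0$ for small $\zeta$. So $W\ge R_k(y_0)\ge(1-\kappa)e^{N(J(p)-\zeta\log c)}$ there. Markov's inequality, (\ref{mass}) and (\ref{transfer}) give (\ref{LDup}).

Next apply (\ref{transfer}) to the boundedly many multiples $M\le N$ of $\lfloor\zeta N/2\rfloor$. By Chebyshev's inequality, the $(N,\zeta)$-typical points carry at least half of the mass of $W\nu$. On these points $W\le e^{N(J(p)+C\zeta)}$, so their $\nu$-measure is at least $e^{-N(\Phi(p)+C\zeta)-o(N)}$. Since the typical set increases with $\zeta$, we may replace $\zeta$ by an arbitrarily small number in this bound. This gives (\ref{LDlow}).
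\end{proof}

\section{Conditioned ubiquity for $\rho\ge1$. Proof of Theorem \ref{main}}\label{smain}

Put $\beta=h(p)$, $\gamma=d-\rho\Delta$ and $\theta=\eta^2\sigma/(2d)$, so that $K=4/\theta$. Take $\Delta_0$ so small that Proposition \ref{LD} applies, $\gamma\ge1/2$ and $K\rho\Delta\le1$. For $N\le\rho j$ we have
\begin{equation}\label{room}
\tfrac{1+\eta}2N\Delta\log(1/\Delta)\le(1-\eta^2)\sigma j=(\sigma-2d\theta)j.
\end{equation}

\subsection{The upper bound}
Fix a small $\zeta>0$, and let $N=\lfloor\rho j\rfloor$. Call $n\in T_j$ \emph{heavy} if one of the boxes $I_N(x_n+c^{-N}\kk)$, $\kk\in\{-1,0,1\}^d$, has $\mu_p$-mass at least $c^{-N(\beta+\zeta)}$. By (\ref{room}), all translates of $\nu_j$ satisfy (\ref{bias}) for large $j$. So by (\ref{LDup}) there are at most $c^{j(\gamma+\rho\zeta)+o(j)}$ heavy indices in $T_j$. The limsup of the balls $B(x_n,\lambda_n^\delta)$ with $n$ heavy thus has dimension at most $(\gamma+\rho\zeta)/\delta$.

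Every large selected index is heavy. Indeed, the $3^d$ boxes above cover $B(x_n,\lambda_n^\rho)$, so one of them has $\mu$-mass at least $c^{-N\alpha-o(N)}$. This ball also contains $I_{N+O(1)}(x_n)$, so $\mu(I_N(x_n))\le c^{-N\alpha+o(N)}$. Now apply (\ref{tilt}) to the first box if $q>0$, and to the second one if $q<0$.

Similarly, if $\delta=\rho$ and $x\in E_p$, every large $n$ with $x\in B(x_n,\lambda_n^\delta)$ is heavy, because $I_N(x)$ is one of the $3^d$ boxes. Letting $\zeta\to0$ proves the upper bounds.

\subsection{Cantor sets}
Let $L$ be a box. A family of boxes $J\subset L$ of a common generation, with $|J|\le|L|^2/c$, is \emph{$(s,C)$-spread in $L$} if it carries weights $\varpi(J)\ge0$ of sum 1 such that
\[\varpi(I):=\sum_{J\subset I}\varpi(J)\le C(|I|/|L|)^s\quad\text{for every box }I\subset L.\]

\begin{lemma}\label{cantor}
Let $L_0$ be a box, and suppose that each box $L\subset L_0$ is given an $(s,C)$-spread family $\mathcal F(L)$, with $C\ge1$ independent of $L$. Let $G_0=\{L_0\}$ and $G_{k+1}=\bigcup_{L\in G_k}\mathcal F(L)$. Then $\bigcap_k\bigcup_{J\in G_k}\overline J$ has dimension at least $s$.
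\end{lemma}

\begin{proof}
Multiplying the weights defines a probability measure on sequences of digits. A box $I$ of generation $i$ lying between $G_k$ and $G_{k+1}$ receives mass at most $C^{k+1}(|I|/|L_0|)^s$. As $i\ge2^k-1$, this is at most $|I|^{s-o(1)}$. The mass distribution principle applies to the image of this measure in $\T$.
\end{proof}

We shall use two simple facts about typical points. First, if $x$ is $(M,\zeta)$-typical and $c^{-M-O(1)}\le r\le c^{-M}$, then
\begin{equation}\label{ball}
\frac{\log\mu(B(x,r))}{\log r}=\alpha+O(\zeta+1/M).
\end{equation}
Indeed, every letter occurs among the digits of rank $M'+1,\dots,M$ for some $M'=M-O(\zeta M+1)$. Hence $I_{M+O(1)}(x)\subset B(x,r)\subset I_{M'}(x)$, and (\ref{tilt}) gives the masses of these two boxes.

Second, by Egorov's theorem there is a set $E$ with $\mu_p(E)\ge1/2$ on which $w_M\to p$ uniformly. Let $m$ be the normalized restriction of $\mu_p$ to $E$, and $m^L$ its image under the homothety from $[0,1)^d$ onto a box $L$. Then
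\begin{equation}\label{frost}
m(I)\le|I|^{\beta-o(1)}\ \text{ as }|I|\to0,\quad\text{hence}\quad m(I)\le C_s|I|^s\ \text{ for }s<\beta.
\end{equation}

\subsection{The lower bound}
We may assume that the system itself is weakly redundant and $\sigma$-uniform. Let $l=\lfloor\theta j\rfloor$ and $N=\lfloor\rho j\rfloor-l$.

\smallskip
{\bf First step: counting in each box of generation $l$.} Let $I$ be such a box. Choose products of trapezoids $f^-\le\un_I\le f^+$ with ramps $c^{-dj}$. They satisfy $\|f^\pm\|_A\le(Cj)^d$. Apply (\ref{fejer}) to $f^+-f^-$ and to $f^+(x)e(\xi\cdot x)$. For every $A$ we get, uniformly in $I$ and in $\|\xi\|\le c^{Aj}$,
\[\Big|\int_Ie(\xi\cdot x)\,d\nu_j-\int_Ie(\xi\cdot x)\,d\LL\Big|\le c^{-\sigma j+o(j)}.\]
For $\xi=0$ this gives $\nu_j(I)\sim c^{-dl}$. For non-zero $\xi\in c^l\mathbb Z^d$ the second integral vanishes. So the normalized image of $\nu_j|_I$ under $x\mapsto c^lx$ has Fourier coefficients at most $c^{-(\sigma-d\theta)j+o(j)}$ for $0<\|\xi\|\le c^{8N}$. By (\ref{room}), it satisfies (\ref{bias}).

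Call $n\in T_j$ \emph{good} if $c^lx_n$ is $(N,\zeta_j)$-typical. Apply (\ref{LDlow}) to the least favorable box for each $j$. If $\zeta_j\to0$ slowly enough, we find that every box of generation $l$ contains $x_n$ for at least
\begin{equation}\label{count}
c^{d(j-l)-N\Delta-o(j)}=c^{\gamma j-\beta l-o(j)}
\end{equation}
good indices $n$.

\smallskip
{\bf Second step: the spread families.} Fix $0<s<\gamma/\delta$. The assumption on $\delta$ gives $1-1/\delta\ge K(\rho-1)\Delta/2$. Since $\beta\ge\gamma\ge1/2$,
\begin{equation}\label{gap}
\theta(\beta-s)>\theta\beta(1-1/\delta)\ge(\rho-1)\Delta=\beta-\gamma.
\end{equation}
Let $L$ be a box of generation $g$, and let $j\ge g^2$ be large. For each box $I\subset L$ of generation $l$, share the mass $m^L(I)$ equally among the good $n\in T_j$ with $x_n\in I$. By (\ref{frost}) and (\ref{count}), each index receives at most $c^{-\gamma j+o(j)}$. Give the weight of $n$ to the box $I_{j'}(x_n)$, where $j'=\lceil\delta(j+1)\rceil$. The closure of this box lies in $B(x_n,\lambda_n^\delta)$. Let $\mathcal F(L)$ consist of the boxes of positive weight.

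Let $I\subset L$ be a box of generation $i\le j'$. There are three cases.

$\bullet$ If $i\le l$, then $\varpi(I)=m^L(I)\le C_s(|I|/|L|)^s$.

$\bullet$ If $l<i\le j$, the digits of rank $i+1,\dots,j$ of a good point form a word of $\mu_p$-mass $c^{-\beta(j-i)+o(j)}$. There are at most $c^{\beta(j-i)+o(j)}$ such words. By weak redundancy and (\ref{gap}),
\[\varpi(I)\le c^{(\beta-\gamma)j-\beta i+o(j)}\le c^{-si}.\]

$\bullet$ If $j<i\le j'$, weak redundancy gives $\varpi(I)\le c^{-\gamma j+o(j)}\le c^{-sj'}\le c^{-si}$.

Thus $\mathcal F(L)$ is $(s,C_s)$-spread for large $j$, and Lemma \ref{cantor} gives a Cantor set of dimension at least $s$.

\smallskip
{\bf Last step.} Let $n$ have positive weight. The digits of $x_n$ consist of $g\le\sqrt j$ arbitrary digits, then of the first $l-g$ digits of a point of $E$, then of the digits of an $(N,\zeta_j)$-typical point. So $x_n$ is $(\lfloor\rho j\rfloor,\zeta_j')$-typical, where $\zeta'_j\to0$ does not depend on $L$, $s$ or $\delta$. By (\ref{ball}), $n$ is selected if $\ep$ is slow enough. The Cantor set is therefore contained in $\smr$.

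When $\delta=\rho$, this description covers all the digits of the boxes of $\mathcal F(L)$ except the last $O(1)$. Consider a sequence of digits produced by the construction, and a rank $M$ between $g$ and $j'$. If $M>l$, the letter counts up to rank $M$ are $Mp+o(j)=Mp+o(M)$. If $M\le l$, they are also $Mp+o(M)$, by the same estimate at the preceding stage and the uniform convergence on $E$. So the Cantor set lies in $E_p\cap S(\delta)$. Letting $s\to\gamma/\delta$ ends the proof. \qed

\section{Optimality. Proof of Theorem \ref{sharp}}\label{ssharp}

In the two lemmas below, $\A^N$ carries the uniform probability.

\begin{lemma}\label{design}
Let $\kappa\in(0,1)$. If $u>0$ is small enough, $N$ is large and $t=\lfloor uN\rfloor$, there is a function $f:\A^N\to[0,2]$, depending only on $w_N$, such that:
\begin{itemize}
\item $f=0$ when $\|w_N-\bar w\|_*>(1+\kappa)\sqrt{2u}$;
\item $\E(fF)=\E F$ for every function $F$ of at most $t$ digits.
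\end{itemize}
\end{lemma}

\begin{proof}
We use a restricted range inequality of the type introduced by Mhaskar and Saff \cite{MS}. Let $Q$ be a polynomial of degree at most $t$ such that $|Q(h)|\le e^{t(h^2+2ah)}$ on $[-1,1]$, with $a$ real. The maximum principle in $|z|\ge1$, including the point at infinity, gives
\begin{equation}\label{jouk}
\Big|Q\Big(\frac{z+z^{-1}}2\Big)\Big|\le|z|^t\exp\Big(t\,\mathrm{Re}\Big(\frac{1+z^{-2}}2+\frac{2a}z\Big)\Big)\qquad(|z|\ge1).
\end{equation}

Let $P\ne0$ be a real polynomial of degree at most $t$ on the hyperplane $\{Z\in\mathbb R^\A:\sum Z_a=0\}$. Normalize it so that the maximum of $|P(Z)|e^{-t\|Z\|_*^2}$ over $\|Z\|_*\le1$ is 1, attained at $Z_0$. Apply (\ref{jouk}) with $a=0$ on the lines through the origin. For $\|Z\|_*=\cosh r$ with $r\ge0$, we obtain
\begin{equation}\label{outside}
|P(Z)|e^{-t\|Z\|_*^2}\le e^{-t(\frac12\sinh2r-r)}\le1,\qquad|P(Z)|\le(2e\|Z\|_*)^t.
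\end{equation}
Consequently, for any unit vector $Z'$, (\ref{jouk}) applies to $Q(h)=P(Z_0+hZ')/P(Z_0)$, with $|a|\le1$. For small complex $h$, the corresponding $z$ is $\pm i+O(|h|)$. So $|Q|\le C$ on the disc $|h|\le1/t$. By the Cauchy estimates, there is an absolute $c_1>0$ such that
\begin{equation}\label{inside}
|P(Z)|\ge|P(Z_0)|/2\quad\text{when }\|Z-Z_0\|_*\le c_1/t.
\end{equation}

Now let $Z$ be the random vector $\sqrt{N/(2t)}\,(w_N-\bar w)$, and $\mathcal B$ the event $\|Z\|_*\le1+\kappa$. By (\ref{taylor}) and (\ref{types}), a value $Z$ has probability at most $\exp(-t\|Z\|_*^2/b)$. On any fixed ball, its probability is
\[\exp\big(-t\|Z\|_*^2+O(t\sqrt u+\log N)\big).\]
The values form a lattice of mesh $O(\sqrt u/t)$ in such a ball. For small $u$, one of them satisfies (\ref{inside}), so that
\[\E\big(|P(Z)|\un_{\mathcal B}\big)\ge N^{-C}e^{-Ct\sqrt u}.\]
Choose $R=R(b)\ge2$ such that $2ere^{-r^2/b}\le e^{-1}$ for $r\ge R$. Use the first bound of (\ref{outside}) for $1+\kappa<\|Z\|_*\le R$, and the second one beyond $R$. For some $c_2>0$ depending only on $\kappa$, we get
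\[\E\big(|P(Z)|\un_{\mathcal B^c}\big)\le N^Ce^{-c_2t+Ct\sqrt u}.\]
Thus, for small $u$ and large $N$, $\E(|P|\un_{\mathcal B^c})\le\E(|P|\un_{\mathcal B})$ for all $P$ of degree at most $t$. By the Hahn--Banach theorem, there is a function $\psi$ of $Z$ with $|\psi|\le1$ such that $\E(P\un_{\mathcal B^c})=\E(P\psi\un_{\mathcal B})$ for all these $P$. Then $f=(1+\psi)\un_{\mathcal B}$ satisfies $\E(fP)=\E P$. This suffices, since the average over all permutations of a function of $t$ digits is a polynomial of degree at most $t$ in $w_N$.
\end{proof}

Define a random point $Y\in[0,1)^d$ as follows. Draw its first $N$ digits with density $f$. Choose a uniformly random set of $\lceil u^{3/4}N\rceil$ of these positions, and redraw the digits there uniformly and independently. Draw all later digits uniformly and independently. Then
\begin{equation}\label{supp}
\|w_N(Y)-\bar w\|_*\le(1+\kappa)\sqrt{2u}+Cu^{3/4}.
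\end{equation}

\begin{lemma}\label{smallbias}
There is $C=C(c,d)$ such that, for small $u$ and large $N$, every non-zero $\xi\in\mathbb Z^d$ satisfies $|\E\,e(\xi\cdot Y)|\le2N(Cu)^{uN/2}$.
\end{lemma}

\begin{proof}
Let $\chi=\prod_{i\le N}\chi_i(a_i)$, where $\chi_i(a)=e(c^{-i}\xi\cdot a)$, and let $v_i^2$ be the variance of $\chi_i$. We use the orthogonal decomposition $F=\sum_{B\subset\{1,\dots,N\}}F_B$, in which $F_B$ depends only on the digits in $B$ and has mean zero in each of them. One has
\[\|\chi_B\|_2=\prod_{i\in B}v_i\prod_{i\notin B}(1-v_i^2)^{1/2}.\]
Also $f_B=0$ for $1\le\#B\le t$, and $\|f_B\|_2\le2\binom N{\#B}^{-1/2}$ by symmetry. Redrawing multiplies $f_B$ by the probability that the random set misses $B$, which is at most $\exp(-u^{3/4}\#B)$. The term $B=\emptyset$ contributes $\widehat\LL(\xi)=0$ to $\E\,e(\xi\cdot Y)$. Hence
\begin{equation}\label{levels}
|\E\,e(\xi\cdot Y)|\le2\sum_{t<k\le N}e^{-u^{3/4}k}\binom Nk^{-1/2}\sum_{\#B=k}\|\chi_B\|_2.
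\end{equation}

The number $v_i$ is comparable to the distance from $c^{-i}\xi$ to $\mathbb Z^d$. Let $s_i$ be the distance from one fixed coordinate of $c^{-i}\xi$ to $\mathbb Z$. Then $s_0=0$, and $s_{i-1}=cs_i$ whenever $s_i<1/(2c)$. So the non-zero terms smaller than $1/(2c)$ form geometric progressions, each of which follows a term at least equal to $1/(2c)$. Therefore $\sum s_i\le4c^2\sum s_i^2$, and $\sum v_i\le C_1\sum v_i^2$ with $C_1=C_1(c,d)$. Taking $z=1/(2C_1)$, we get
\[\sum_Bz^{\#B}\|\chi_B\|_2=\prod_i\big((1-v_i^2)^{1/2}+zv_i\big)\le\exp\Big(z\sum v_i-\frac12\sum v_i^2\Big)\le1.\]
The $k$-th term of the sum in (\ref{levels}) is thus at most $(Ck/N)^{k/2}$. This is at most $(Cu)^{uN/2}$ for $uN\le k\le N/(eC)$. For larger $k$, the Cauchy--Schwarz inequality bounds the term by $e^{-u^{3/4}k}\le e^{-u^{3/4}N/(eC)}$, which is smaller still when $u$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
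In both cases $\rho\ge\Delta^{-2/3}$ if $\Delta_0$ is small. Let $\kappa>0$ be small, and put $N=\lfloor(\rho-d-2)j\rfloor$. Both systems consist of the couples
\[\big(c^{-j}(\kk+Y_{j,\kk}),\ c^{1-j}\big),\qquad j\text{ large},\quad\kk\in\{0,\dots,c^j-1\}^d,\]
where $Y_{j,\kk}\in[0,1)^d$ is random and $c^NY_{j,\kk}$ is uniform modulo 1. There is one point in each box of generation $j$, which gives the weak redundancy and the covering property. We claim that almost surely, for every $\ep$, all but finitely many selected points satisfy
\begin{equation}\label{claim}
\|w_N(Y_{j,\kk})-\bar w\|_*>(1-\kappa)\sqrt{2\Delta\log c}.
\end{equation}

Let $x$ be the point of index $(j,\kk)$, and $B=B(x,c^{\rho(1-j)})$. The probability that $B\not\subset I_{j+N}(x)$ is $O(c^{-(d+1)j})$. By the Borel--Cantelli lemma, we may assume that $B\subset I_{j+N}(x)$. The ball $B$ contains a box of generation $\lceil\rho j\rceil$ and meets boundedly many of them. The frequency vectors $w$ of these boxes are within $O(1/\rho)=O(\Delta^{2/3})$ of $w_N(Y_{j,\kk})$. If (\ref{claim}) fails and $\Delta_0$ is small, then by (\ref{taylor}) they lie in the compact convex set $\{\Phi\le(1-\kappa)\Phi(p)\}$. The image of this set under $w\mapsto-\sum w_a\log_c\pi_a$ is a closed interval. It does not contain $\alpha$, because $p$ minimizes $\Phi$ among the vectors mapped to $\alpha$. So $x$ is not selected if $j$ is large, and the claim follows.

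\smallskip
(1) Define $u$ by $(1+\kappa)^2u=(1-2\kappa)^2\Delta\log c$, and let the $Y_{j,\kk}$ be independent copies of $Y$. By (\ref{supp}), inequality (\ref{claim}) never holds when $\Delta_0$ is small. So $\smr=\emptyset$.

Consider the Fourier coefficient at $\xi\ne0$ of the empirical measure of the points of generation $j$. Its expectation is 0 unless $\xi\in c^j\mathbb Z^d$, and is then $\E\,e(c^{-j}\xi\cdot Y)$. Choose $\kappa$ so that $(1+\eta)(1-2\kappa)^2>(1+\kappa)^2$. Since $\rho\ge(1+\eta)\rho^*$, Lemma \ref{smallbias} bounds this expectation by $c^{-\sigma j}$ for small $\Delta_0$ and large $j$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely, for large $j$ and all $\|\xi\|\le c^{j^2}$, the coefficient is within $j^2c^{-dj/2}$ of its expectation. So the system is $\sigma$-uniform.

\smallskip
(2) Let $\vartheta=2\sigma/d<1$. For each $j$, draw one uniform point of $[0,1)^d$ for each box of generation $\lceil\vartheta j\rceil$, independently, and use it as $Y_{j,\kk}$ in all the sub-boxes of generation $j$. The Fourier coefficients at $\xi\ne0$ have mean zero and are averages of at least $c^{2\sigma j}$ independent bounded terms. As above, the system is almost surely $\sigma$-uniform.

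By (\ref{taylor}) and (\ref{types}), the event (\ref{claim}) has probability at most $c^{-(1-4\kappa)\rho\Delta j}$, for small $\Delta_0$ and large $j$. So, almost surely, the selected points of generation $j$ lie in at most $c^{j(\vartheta d-(1-4\kappa)\rho\Delta)+o(j)}$ boxes of generation $\lceil\vartheta j\rceil$. Choose $\kappa$ and $K'>0$ with $(1-4\kappa)/\vartheta=1+2dK'$. Covering by enlargements of these boxes gives, for $1\le\delta\le1+K'\rho\Delta$,
\[\dim\smr\le d-(1+2dK')\rho\Delta<d-\rho\Delta-d(\delta-1)\le\frac{d-\rho\Delta}\delta.\qedhere\]
\end{proof}

\section{Affine images. Proof of Theorem \ref{generic}}\label{sgen}

Averaging energies over a group of transformations is the method of the intersection theorems of Kahane and Mattila (see \cite[Chapter 13]{Mat}). The passage from energies to limsup-sets is that of Persson and Reeve \cite{PR}.

Write $g(x)=Ax+y$. We may assume that $y$ is uniform, and that $A$ is independent of $y$ and has a continuous density with compact support in $GL_d(\mathbb R)$. For $x\ne x'$ in $[0,1)^d$, put $r=\|x-x'\|$, the norm being taken in $\mathbb R^d$. Then $g(x)$ is uniform and independent of $g(x')-g(x)$. This difference has a density on $\T$ which is at most $Cr^{-d}$ and is supported in $B(0,Cr)$. These densities are equicontinuous when $r$ stays away from 0.

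\smallskip
(1) It is enough to treat rational $\delta$ and rational $s\in(0,D(\beta,\rho,\delta))$. Choose rational numbers $s<s'<\beta'<\beta$ with $\delta s'<d-\rho(d-\beta')$. Apply Frostman's lemma \cite[Theorem 8.8]{Mat} and Egorov's theorem in each box of a large generation $i$. By thickness, we obtain a probability measure $m_i$ such that:
\begin{itemize}
\item each box of generation $i$ has mass $c^{-di}$;
\item $m_i(B(x,r))\le Cr^{\beta'}$, with $C$ independent of $i$;
\item $m_i$ is carried by a set on which the limit defining $E_\mu(\alpha)$ is uniform.
\end{itemize}
Put $f_{i,n}(x)=\lambda_n^{-\rho d}m_i(B(x,\lambda_n^\rho/2))$. If $f_{i,n}(g(x_n))>0$, then $B(g(x_n),\lambda_n^\rho)$ lies between two balls of comparable radii centered in the latter set. Only countably many rates of convergence are involved. So, for $\ep$ slow enough, $f_{i,n}(g(x_n))>0$ implies that $n$ is selected, provided $n\ge n_i$ for some $n_i\ge i$.

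By Vitali's covering theorem, there is a finite set $\mathcal N_i$ of indices $n\ge n_i$ such that the balls $B_n=B(x_n,\lambda_n)$ are disjoint, lie in $(0,1)^d$, and have total measure at least $1-1/i$. Let $\upsilon_n$ be the uniform probability on $B(x_n,a\lambda_n^\delta)$, where $a\le1/2$ is a constant so small that $g$ maps this ball into $B(g(x_n),\lambda_n^\delta)$. Define
\[F_n=f_{i,n}(g(x_n)),\qquad\Omega_i=\sum_{n\in\mathcal N_i}\LL(B_n)F_n\,\upsilon_n.\]
The measure $f_{i,n}\LL$ is the convolution of $m_i$ with a probability measure, so it obeys the same bound on balls. Hence, for $n\ne n'$,
\[\E F_n=1,\qquad\E F_n^2\le C\lambda_n^{-\rho(d-\beta')},\qquad\E(F_nF_{n'})\le C\|x_n-x_{n'}\|^{\beta'-d}.\]
By equicontinuity, $\E(F_nF_{n'})\to1$ as $i\to\infty$, uniformly on $\|x_n-x_{n'}\|\ge r_0$, for each $r_0>0$. As the $B_n$ are disjoint, the variance of $\int\varphi\,d\Omega_i$ is at most $C\|\varphi\|_\infty^2(r_0^{\beta'}+o(1))$ for continuous $\varphi$. So $\Omega_i\to\LL$ weakly, almost surely along a subsequence. The same bounds show that the energy $\iint\|x-x'\|^{-s'}d\Omega_i\,d\Omega_i$ has expectation at most
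\[C\sum_{n\in\mathcal N_i}\LL(B_n)\lambda_n^{d-\rho(d-\beta')-\delta s'}+C\iint\|x-x'\|^{\beta'-d-s'}dx\,dx'\le C.\]
By Fatou's lemma, almost surely, the $s'$-energies are bounded along a further subsequence.

Fix such a $g$, regard it as an affine map of $\mathbb R^d$, and choose a box $L_0\subset g((0,1)^d)$. Let $L\subset L_0$ be a box. The normalized restrictions of $g_*\Omega_i$ to $L$ converge to the uniform probability on $L$. Their $s'$-energies are bounded, so their $s$-energies converge to that of the limit, which is $C_s|L|^{-s}$ with $C_s$ independent of $L$.

Take $i$ in the subsequence, larger than the generation of $L$, such that this energy is at most $2C_s|L|^{-s}$. There is then a compact set of mass at least $1/3$, contained in the union of the balls $B(g(x_n),\lambda_n^\delta)$ with $n\in\mathcal N_i$ selected, on which the $s$-potential is at most $4C_s|L|^{-s}$. Its intersection with any box $I$ has mass at most $4C_s(|I|/|L|)^s$. So the sub-boxes of $L$ of a very large generation which meet it form an $(s,12C_s)$-spread family, and their closures lie in that union. Lemma \ref{cantor} gives $\dim\smr\ge s$.

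\smallskip
(2) Let $\beta''>\tau_\mu^*(\alpha)$, and choose $q$ and $\zeta>0$ with $q\alpha-\tau_\mu(q)+2\zeta<\beta''$. Let $n\in T_j$ be large and selected, and put $M=\lceil\rho(j+1)\rceil$. The ball $B(g(x_n),\lambda_n^\rho)$ contains a box of generation $M$ and meets boundedly many. So it meets one with $\mu(I)^q\ge|I|^{q\alpha+\zeta}$. By the definition of $\tau_\mu$, there are at most $c^{M\beta''}$ such boxes. Thus $g(x_n)$ belongs to a set $V_j$, independent of $g$ and $\ep$, which is a union of at most $c^{M\beta''}$ balls of radius $Cc^{-M}$.

When $\rho\le1$, these balls, enlarged by a constant factor, cover the selected balls $B(g(x_n),\lambda_n^\delta)$. So $\dim\smr\le\beta''$. For every $\rho$, the expected number of $n\in T_j$ with $g(x_n)\in V_j$ is at most $c^{j(d-\rho(d-\beta''))+o(j)}$. By the Borel--Cantelli lemma, the same bound holds almost surely. So $\smr$ is empty if $d-\rho(d-\beta'')<0$, and has dimension at most $(d-\rho(d-\beta''))/\delta$ otherwise. Let $\beta''\to\beta$. \qed

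\section{Example: the rational system}\label{sex}

In this section $\sigma=d/(d+1)$, so that the point $\kk/q$ has radius $q^{-1/\sigma}$. The use of divisibility to bound Fourier coefficients in this context goes back to Kaufman \cite{Kau}.

\begin{proposition}\label{ratunif}
The rational system is $\sigma$-uniform, and it contains a weakly redundant $\sigma$-uniform subsystem.
\end{proposition}

\begin{proof}
The set $T_j$ corresponds to $Q\le q<c^\sigma Q$, where $Q=c^{\sigma j}$ and $Q^{d+1}=c^{dj}$. Let $0<\|\xi\|\le c^{Aj}$.

We begin with the subsystem. Keep the points $\kk/q$ with $q$ prime such that $r\kk/q$ is at distance at least $q^{-1/d}/6$ from $\mathbb Z^d$ for all $0<r<q$. There are at most $q^{d-1}/2$ non-zero integer vectors of norm less than $q^{1-1/d}/6$. So at least $q^d/2-1$ numerators are kept for each prime $q$, and $Q^{d+1-o(1)}$ points are kept in $T_j$. If $q\ne q'$, multiplication by $q'$ shows that two kept points $\kk/q$ and $\kk'/q'$ are at distance at least $q^{-1/d}/(6q')$. Two points with the same $q$ are at distance at least $1/q$. So the subsystem is weakly redundant.

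The kept numerators form a union of lines of $\mathbb F_q^d$, with the origin removed. The sum of $e(\xi\cdot\kk/q)$ over such a line is $q-1$ if the line is orthogonal to $\xi$, and $-1$ otherwise. So the sum over the kept numerators has modulus at most $2q^{d-1}$, unless $q$ divides $\xi$. This happens for $O_A(1)$ primes $q\ge Q$. The total is $O_A(Q^d)$, and the Fourier coefficient is at most $Q^{-1+o(1)}$.

For the whole system, $\#T_j=Q^{d+1+o(1)}$. By M\"obius inversion, the sum of $e(\xi\cdot\kk/q)$ for a given $q$ has modulus at most $\sum_{r\mid q,\ r\mid\xi}r^d$. Summing over $q$ gives at most $(cQ)^d$ times the number of common divisors of the coordinates of $\xi$. That number is $Q^{o(1)}$.
\end{proof}

With Theorem \ref{main}, this proves the equalities in Theorems \ref{rat} and \ref{JBE}. For the second one, take $\mu=\mu_p$, $\alpha=h(p)$ and $\rho=\delta=\sigma\omega$. The negative assertions come from periodic expansions, which were used for missing-digit sets in \cite{LSV,BD}.

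\begin{proposition}\label{periodic}
Let $\mu$, $\alpha$ and $p$ be as in (\ref{tilt}), and $\beta=h(p)$. For the rational system, every $\rho>0$, every $\delta\ge1$ and $\ep$ slow enough,
\[\dim\big(E_p\cap\smr\big)\ge\sigma\beta/\delta.\]
\end{proposition}

\begin{proof}
Let $0<s<\sigma\beta/\delta$, let $L$ be a box of generation $g$, and let $k$ be large. To each box $I\subset L$ of generation $g+k$ with $m^L(I)>0$, associate the point of $I$ obtained by repeating the last $k$ digits of $I$ periodically. It is rational, with reduced denominator $q\le c^{g+k}$. Give the weight $m^L(I)$ to the box of generation $\lceil\delta(g+k)/\sigma\rceil+1$ containing this point. The closure of that box lies in the ball of radius $q^{-\delta/\sigma}$ around the point.

Discard the points with $\log_cq<g^2$. Their number is bounded independently of $k$, so their total weight tends to 0. Each weight is at most $c^{-\beta k+o(k)}$. By (\ref{frost}), the remaining boxes form, after normalization, an $(s,2C_s)$-spread family for large $k$.

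For a remaining point, $g\le\sqrt{\log_cq}$ and $k\ge\log_cq-g$, and the period consists of the first $k$ digits of a point of $E$. So the point is $(M,\zeta)$-typical with $M=\lfloor\frac\rho\sigma\log_cq\rfloor$, where $\zeta$ depends only on $q$ and tends to 0. By (\ref{ball}), it is selected. The uniform convergence on $E$ also shows that the Cantor set of Lemma \ref{cantor} lies in $E_p$, provided $k\ge g^2$ at each stage. This set has dimension at least $s$.
\end{proof}

Finally, $\sigma\beta>d-\rho\Delta$ exactly when $\rho>\sigma(1+\Delta)/\Delta$. This gives the last assertion of Theorem \ref{rat} and, with $\rho=\delta=\sigma\omega$, that of Theorem \ref{JBE}.

\end{document}
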